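\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Example}[theorem]{Example}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{Question}{Question}
\newtheorem*{MainA}{Main Theorem A}
\newtheorem*{MainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\wgd}{w.gl.dim}
\DeclareMathOperator{\fwd}{f.w.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
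\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The Bazzoni--Glaz conjecture beyond Gaussian rings]
{On the Bazzoni--Glaz conjecture beyond Gaussian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D05, 13F05; Secondary 13A50, 13D07}
\keywords{Gaussian rings, arithmetical rings, weak dimension, finitistic
dimension, non-noetherian rings}

\begin{abstract}
A Gaussian ring has weak global dimension $0$, $1$ or $\infty$
(Donadze--Thomas) and finitistic weak dimension at most $2$ (Zhang). We prove
both statements for every ring which is locally arithmetical modulo a nilpotent
ideal. We also show that ``nilpotent'' cannot be weakened to ``nil'': every
integer $n\geq 2$ is the weak global dimension of a local ring whose maximal
ideal is its nilradical. The examples come from the fact, proved here, that
every $\Q$-algebra is a direct summand of a ring of weak global dimension at
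most $2$.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian rings go back to the thesis of H. Tsang \cite{T}. They are the
commutative rings over which the content of a polynomial, that is, the ideal
generated by its coefficients, is multiplicative. They include the arithmetical
rings, which are the rings whose localizations are \emph{chain rings} (rings
with linearly ordered ideals). Osofsky \cite{O1} showed that a chain ring with
zero divisors has infinite weak global dimension. Glaz \cite{G} showed that a
Gaussian ring has weak global dimension at most one exactly when it is reduced,
and that a coherent Gaussian ring has no other finite values. This led to the
following conjecture.

\begin{Conjecture}[Bazzoni--Glaz, \cite{BG}]
If $R$ is Gaussian, then $\wgd R\in\{0,1,\infty\}$.
\end{Conjecture}

Building on \cite{BG}, Donadze and Thomas proved in \cite{DT1} that
$\wgd R=\infty$ for a local Gaussian ring whose nilradical has non-zero square.
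They settled the remaining case, and so the conjecture, in \cite{DT2}. A finer
problem is to bound the finitistic weak dimension $\fwd R$, the supremum of the
finite flat dimensions of $R$-modules. Couchot obtained the bound $2$ for
arithmetical rings in \cite{C1} and for fqf-rings in \cite{C2}. Recently Zhang
\cite{Z1} obtained it for all Gaussian rings.

A local Gaussian ring becomes a chain ring modulo an ideal $D$ of square zero.
The proofs in \cite{DT1,DT2,Z1} also rely on the special way in which the
Gaussian condition ties $D$ to annihilators. We show that none of this extra
structure is needed, and that any nilpotent ideal may take the place of $D$.

\begin{Definition}
A ring $R$ is \emph{nearly arithmetical} if, for every maximal ideal $\m$, the
ring $R_\m$ has a nilpotent ideal $I$ such that $R_\m/I$ is a chain ring.
\end{Definition}

Gaussian rings are nearly arithmetical (Theorem \ref{gauss}). So are
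$A[X]/(X^r)$ and the trivial extension $A\ltimes E$, for every arithmetical ring
$A$ and every $A$-module $E$. Such rings need not be Gaussian. For example, if
$a$ is a non-zero non-unit of a valuation domain $V$, then in $V[X]/(X^2)$ the
product $(a+Xt)(a-Xt)=a^2$ has content $(a^2)\neq(a,X)^2$.

\begin{MainA}
Let $R$ be a nearly arithmetical ring.
\begin{itemize}
\item[(i)] Every $R$-module of finite flat dimension has flat dimension at most
$2$.
\item[(ii)] If $R$ is reduced, then $\wgd R\leq 1$. Otherwise some principal
ideal of $R$ has infinite flat dimension. In particular
$\wgd R\in\{0,1,\infty\}$.
\end{itemize}
\end{MainA}

This contains the main theorems of \cite{DT1}, \cite{DT2} and \cite{Z1}, and
its proof does not use them. It is natural to ask whether it is enough for $R$
to be arithmetical modulo its nilradical, or even whether every ring of finite
weak global dimension is reduced. Both answers are negative.

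\begin{MainB}\leavevmode
\begin{itemize}
\item[(i)] Every $\Q$-algebra $R$ is a direct summand, as an $R$-module, of an
$R$-algebra $S$ with $\wgd S\leq 2$.
\item[(ii)] For every $n\geq2$ there is a countable local $\Q$-algebra of weak
global dimension $n$ whose maximal ideal is its nilradical.
\end{itemize}
\end{MainB}

The rings in (ii) are fields modulo their nilradicals, so both parts of Main
Theorem A fail for nil ideals. For comparison, Osofsky \cite{O2} found a local
ring of finite global dimension with zero divisors, and Zhang \cite{Z2}
constructed reduced total rings of quotients of every finite weak global
dimension. We know of no earlier example of a non-reduced commutative ring of
finite weak global dimension.

In Section 3, we show that over a local nearly arithmetical ring the residue
field has no higher $\Tor$ beyond degree one against a module of finite flat
dimension. The tool is a flat module taken from almost ring theory \cite{GR}.
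In Section 4, we deduce Main Theorem A. In Section 5, we prove Main Theorem B by
means of classical invariant theory. In Section 6, we show that Main Theorem
B(i) is false in characteristic $p$. We do not decide whether examples as in
B(ii) exist in that characteristic.

All rings are commutative with $1$, and local rings need not be Noetherian. An
ideal is \emph{nil} if each of its elements is nilpotent. For a module $X$ and a
ring element $b$, we write $X[b]=\{x\in X\mid bx=0\}$.

\section{Preliminary Results}

We write $\fd M$ for the flat dimension of an $R$-module $M$.

\begin{Definition}
$\wgd R$ is the supremum of $\fd M$ over all $R$-modules $M$, and $\fwd R$ is
the supremum over those $M$ with $\fd M<\infty$.
\end{Definition}

Flat dimension is the supremum of the flat dimensions of the localizations at
maximal ideals. To compute $\wgd R$, it suffices to consider the modules
$R/\mathfrak a$ with $\mathfrak a$ finitely generated. We use the standard
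criteria for flatness.

\begin{theorem}[{\cite[\S4]{L}}]\label{crit}
The following conditions on an $R$-module $F$ are equivalent.
\begin{itemize}
\item[(i)] $F$ is flat;
\item[(ii)] for every relation $\sum_l c_lx_l=0$ with $c_l\in R$, $x_l\in F$,
there are $y_j\in F$ and $z_{jl}\in R$ with $x_l=\sum_j z_{jl}y_j$ for all $l$
and $\sum_l z_{jl}c_l=0$ for all $j$;
\item[(iii)] every map from a finitely presented module to $F$ factors through
a free module of finite rank;
\item[(iv)] $F$ is a direct limit of free modules of finite rank.
\end{itemize}
\end{theorem}

The next result is the only fact about Gaussian rings that we need. Since
localizations of Gaussian rings are Gaussian, it shows that they are nearly
arithmetical.

\begin{theorem}[\cite{BG}; see {\cite[Theorem 2.7]{DT1}}]\label{gauss}
In a local Gaussian ring $R$, the elements of square zero form an ideal $D$.
Moreover $D^2=0$ and $R/D$ is a chain ring.
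\end{theorem}

In a chain ring, finitely generated ideals are principal and the radical of a
proper ideal is prime. We record two more facts.

\begin{lemma}\label{chain}
Let $A$ be a chain ring with maximal ideal $\p$.
\begin{itemize}
\item[(i)] If $\p$ is not principal, then $\p=\p^2$.
\item[(ii)] If $0\neq d\in bA$, then $A/bA$ embeds in $A/dA$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Suppose $p\in\p\setminus\p^2$ and let $y\in\p$. Either $y\in pA$, or $p=yu$
with $u$ necessarily a unit. Hence $\p=pA$.

(ii): Write $d=be$. As $b\notin(0:e)$, we have $(0:e)\subseteq bA$. So
$ez\in dA$ implies $z\in bA+(0:e)=bA$, and multiplication by $e$ is the required
embedding.
\end{proof}

As in \cite{DT1,DT2,Z1}, we exploit the left exactness of the highest $\Tor$.

\begin{lemma}\label{top}
Let $\fd M\leq n$ with $n\geq1$, and put $T=\Tor_n(-,M)$.
\begin{itemize}
\item[(i)] $T$ is left exact, commutes with direct limits, and vanishes on
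ideals of $R$.
\item[(ii)] $T(X[b])\cong T(X)[b]$ for all $b\in R$.
\item[(iii)] For flat $G$ there is a natural isomorphism
$T(G\otimes X)\cong G\otimes T(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $\Tor_{n+1}(-,M)=0$ and $T(R)=0$. For (ii), apply $T$ to
$0\to X[b]\to X\xrightarrow{b}X$. Part (iii) holds because $G\otimes-$ commutes
with homology.
\end{proof}

\begin{lemma}\label{ann}
Let $x$ be an element of a ring $R$.
\begin{itemize}
\item[(i)] If $\fd R/xR\leq2$, then the ideal $(0:x)$ is flat and idempotent.
\item[(ii)] If $x^2=0$, then $\Tor_2(R/xR,R/xR)\cong xR$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): The ideal $(0:x)$ is a second syzygy of $R/xR$, so it is flat. For
$z\in(0:x)$, Theorem \ref{crit}(ii) applied to the relation $xz=0$ gives
$z\in(0:x)^2$.

(ii): Since $xR\cong R/(0:x)$, the module in question is
\[
\Tor_1(R/(0:x),R/xR)\cong\big((0:x)\cap xR\big)/x(0:x)=xR.\qedhere
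\]
\end{proof}

\section{Some results on local nearly arithmetical rings}

In this section $(R,\m)$ is a local ring with residue field $k$, and $I$ is an
ideal such that $I^\nu=0$ for some $\nu\geq 1$ and $A=R/I$ is a chain ring. We
put $\n=\m^\nu$. These hypotheses pass to every localization of $R$ at a prime.

Part (iii) of the first lemma is \cite[Proposition 2.1.7]{GR}; we include the
short proof.

\begin{lemma}\label{idem}
Suppose that the maximal ideal $\m A$ of $A$ is not principal. Then
\begin{itemize}
\item[(i)] $\m=\n+I$ and $\n=\n^2$;
\item[(ii)] every finite subset of $\n$ lies in $aR$ for some $a\in\n$;
\item[(iii)] $\n\otimes\n$ is flat.
\end{itemize}
\end{lemma}
\begin{proof}
(i): By Lemma \ref{chain}(i), $\m=\m^j+I$ for all $j\geq1$. In particular
$\m=\n+I$, and $\n=(\n^2+I)^\nu\subseteq\n^2$.

(ii): A finite subset of $\n$ lies in $J^\nu$ for some finitely generated ideal
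$J\subseteq\m$. Since $JA$ is principal, $J\subseteq aR+I$ for some $a\in\m$,
and by (i) we may take $a\in\n$. Then $J^\nu\subseteq(aR+I)^\nu\subseteq aR$.

(iii): By (ii), $\n\otimes\n$ is the direct limit of the modules
$aR\otimes aR\cong R/(0:a)$ with $a\in\n$. Given $a$, parts (i) and (ii) provide
$b\in\n$ and $r\in R$ with $a=b^2r$. In $\n\otimes\n$ we then have
\[
a\otimes a=b^2r^2(b\otimes b)=ar(b\otimes b).
\]
Hence the canonical map $R/(0:a)\to\n\otimes\n$ is the composite of
$R/(0:a)\to R$, $1\mapsto ar$, and $R\to\n\otimes\n$, $1\mapsto b\otimes b$.
A map from a finitely presented module to $\n\otimes\n$ factors through some
$R/(0:a)$, and therefore through $R$. Now apply Theorem \ref{crit}.
\end{proof}

\begin{lemma}\label{approx}
There are a flat module $G$ and a map $u:G\to R$ with image in $\m$ such that,
for every module $X$, the kernel and cokernel of the induced map
$u_X:G\otimes X\to X$ are killed by $\n$.
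\end{lemma}
\begin{proof}
{\bf Case 1}: $\m A$ is principal (possibly zero). Then $\m=pR+I$ for some
$p\in\m$, so $\n\subseteq pR$. Take $G=R$ and let $u$ be multiplication by $p$.

{\bf Case 2}: $\m A$ is not principal. Take $G=\n\otimes\n$ and let $u$ be the
multiplication map. The cokernel of $u_X$ is $X/\n X$. For $c,c'\in\n$ and
$w\in G\otimes X$ we have $cc'w=c\otimes c'\otimes u_X(w)$, as one checks on
elementary tensors. So $\n^2=\n$ kills the kernel.
\end{proof}

\begin{prop}\label{residue}
Let $\fd M<\infty$. If $X$ is killed by a power of $\m$, then $\Tor_i(X,M)=0$
for all $i\geq2$.
\end{prop}
\begin{proof}
Such an $X$ has a finite filtration whose quotients are $k$-vector spaces, so it
suffices to treat $X=k$. Suppose that the statement fails, and let $s\geq2$ be
the largest integer with $\Tor_s(k,M)\neq0$. For every $X$ killed by a power of
$\m$, we then have $\Tor_i(X,M)=0$ for $i>s$. If in addition $X\neq0$, then $X$
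contains a copy of $k$. Since $\Tor_{s+1}(X/k,M)=0$, it follows that
$\Tor_s(X,M)\neq0$.

We apply these two observations to the end terms of the exact sequence
\[
0\to\Ker u\to G\xrightarrow{\ u\ }R\to\Coker u\to0
\]
of Lemma \ref{approx}. The middle terms are flat, so
$\Tor_s(\Ker u,M)\cong\Tor_{s+2}(\Coker u,M)=0$. Hence $\Ker u=0$, and so
$\fd\Coker u\leq1$. Thus $\Tor_s(\Coker u,M)=0$, which forces $\Coker u=0$. This
is impossible, because $u(G)\subseteq\m$.
\end{proof}

\begin{lemma}\label{div}
Let $\fd M\leq n$ with $n\geq3$, and put $T=\Tor_n(-,M)$. Then $T(X)=\m T(X)$
for every module $X$. In particular, if a power of $\m$ kills $T(X)$, then
$T(X)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{approx} and Proposition \ref{residue}, both
$\Tor_{n-1}(\Ker u_X,M)$ and $\Tor_n(\Coker u_X,M)$ vanish. Factoring $u_X$
through its image, we see that $T(u_X)$ is surjective. By Lemma \ref{top}(iii),
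the image of $T(u_X)$ is $u(G)T(X)\subseteq\m T(X)$.
\end{proof}

\section{Modules of finite flat dimension}

We keep the notation of Section 3. In the next two lemmas we suppose that $M$ is
a module of finite flat dimension $n\geq3$, and we write $T=\Tor_n(-,M)$. A pair
of localizations like the one below also occurs in \cite{Z1}.

\begin{lemma}\label{loc}
After replacing $R$ and $M$ by their localizations at a suitable prime, the
following hold.
\begin{itemize}
\item[(i)] For every $b\in\m$ there is an $A/bA$-module on which $T$ does not
vanish.
\item[(ii)] $\m A$ is not principal.
\item[(iii)] $\m=\sqrt{cR}$ for some $c\in\m\setminus I$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $X$ with $T(X)\neq0$. Passing to a suitable $I^jX/I^{j+1}X$, we may
assume that $IX=0$, so that $T(X)$ is an $A$-module. Take $0\neq t\in T(X)$ and
localize at the prime $\sqrt{(0:t)}$. Then $t$ is still non-zero, and every
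element of $\m$ has a power which kills $t$.

By Lemma \ref{div}, $t\in\m T(X)$. Finitely generated ideals of $A$ are
principal, so $t=ct'$ with $c\in\m$ and $t'\in T(X)$. The ideal $(0:t')$
contains $I$ and a power of $c$. It does not contain $c$, so it lies in $cR+I$.
Now localize at the prime $\sqrt{cR+I}=\sqrt{cR}$. The element $t'$ stays
non-zero, and we have $\m=\sqrt{cR}$. Since a power of $c$ kills $t'$, Lemma
\ref{top}(ii) gives $T(X_0)\neq0$ for $X_0=X[c]$.

Every $b\in\m$ has a power in $cR$, so it acts nilpotently on $T(X_0)$. Hence
$T(X_0[b])\cong T(X_0)[b]\neq0$, which is (i). If $\m A$ were principal, a power
of $\m$ would kill $X_0$, contradicting Lemma \ref{div}. This proves (ii).
Finally, if $c\in I$, then $\m$ is nil, and we replace $c$ by any element of
$\m\setminus I$. Such an element exists by (ii).
\end{proof}

\begin{lemma}\label{detect}
Assume conditions {\rm(i)--(iii)} of Lemma \ref{loc}. If $L$ is an $R$-module
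with $cL=0$ and $\n L\neq0$, then $T(L)\neq0$.
\end{lemma}
\begin{proof}
Let $j\geq0$ be the largest integer for which $Y=\n I^jL$ is non-zero. Then
$IY=0$, and $\n Y=Y$ by Lemma \ref{idem}. So $Y$ has an element which is not
killed by $\m$. This element generates a submodule $A/J$ of $L$ with
$c\in J\subsetneq\m A$. By left exactness it suffices to show that
$T(A/J)\neq0$. For the rest of the proof we compute in $A$, where $c\neq0$.

Pick $b_0\in\m A\setminus J$. By (i), $T$ does not vanish on some
$A/b_0A$-module. As $T$ commutes with direct limits, we can take this module to
be finitely generated. Filtering it by cyclic modules, we can take it to be
$A/J'$ with $b_0\in J'$. Now $J'$ is a directed union of principal ideals
containing $b_0$. Hence $T(A/bA)\neq0$ for some $b$ with $b_0\in bA$. In
particular $b\notin J$, so $J\subseteq bA$. By Lemma \ref{div}, there is an
$e\in\m A$ with $eT(A/bA)\neq0$.

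We claim that $J\neq eJ$. Otherwise, since a power of $e$ lies in $cA$, we would
have $c\in J\subseteq cJ$. This gives $c=0$, because $A$ is local.

Choose $d\in J\setminus eJ$. Then $0\neq d\in bA$ and $eJ\subseteq dA$. By Lemma
\ref{chain}(ii), $T(A/bA)$ embeds in $T(A/dA)$, so $e$ does not kill $T(A/dA)$.
But $e$ kills $J/dA$, and hence the first term of the exact sequence
\[
T(J/dA)\to T(A/dA)\to T(A/J).
\]
Therefore $T(A/J)\neq0$.
\end{proof}

\begin{theorem}[Main Theorem A(i)]\label{fin}
If $R$ is nearly arithmetical, then $\fwd R\leq2$.
\end{theorem}
\begin{proof}
Suppose that $M$ has finite flat dimension $n\geq3$. We may assume that $R$ is
local and that the conclusions of Lemma \ref{loc} hold. Since $(0:c)$ is an
ideal, $T((0:c))=0$. So $\n(0:c)=0$ by Lemma \ref{detect}. As $n\geq3$,
dimension shifting gives
\[
T(R/cR)\cong\Tor_{n-2}((0:c),M),
\]
and this module is killed by $\n$. Hence $T(R/cR)=0$ by Lemma \ref{div}. A
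second application of Lemma \ref{detect} gives $\n\subseteq cR$. Then
$\m=\n+I=cR+I$, which contradicts Lemma \ref{loc}(ii).
\end{proof}

\begin{theorem}[Main Theorem A(ii)]\label{tri}
For a nearly arithmetical ring $R$, the following are equivalent.
\begin{itemize}
\item[(i)] $R$ is reduced;
\item[(ii)] $\wgd R\leq1$;
\item[(iii)] every principal ideal of $R$ has finite flat dimension.
\end{itemize}
\end{theorem}
\begin{proof}
If $R$ is reduced, then each $R_\m$ is a reduced chain ring, that is, a
valuation domain. So (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii). This condition passes to localizations, so it suffices to show
that $R$ is a domain when it is local. Let $I$ and $A$ be as in Section 3, and
let $\mathcal N$ be the nilradical of $R$, which is prime. By Theorem \ref{fin}
and Lemma \ref{ann}(i), every ideal $(0:x)$ is idempotent. Consequently,
\begin{equation}\label{key}
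\text{a non-zero ideal of the form $(0:x)$ lies in no nilpotent ideal.}
\end{equation}

Let $v,w\in\mathcal N$. Then $(0:w)\neq0$, and the ideal $vR+I$ is nilpotent.
Since $A$ is a chain ring, \eqref{key} forces $v\in(0:w)+I$. Hence $vw\in I$.
Thus $\mathcal N^2\subseteq I$, and $\mathcal N$ is nilpotent.

Suppose that $x\neq0$ is a zero divisor. By \eqref{key} there is
$y\in(0:x)\setminus\mathcal N$. As $0\neq x\in(0:y)$, there is also
$z\in(0:y)\setminus\mathcal N$. Then $yz=0$, which is impossible because
$\mathcal N$ is prime.
\end{proof}

The bound in Theorem \ref{fin} is attained already by chain rings, as is known
from \cite{C1}.

\begin{Example}
Let $V$ be a valuation domain with maximal ideal $\p=\p^2\neq0$, let
$0\neq a\in\p$, and put $R=V/a\p$. The annihilator of $a$ in $R$ is
$\p/a\p\cong\p\otimes_VR$, which is flat. Since $a\neq0$ and $a^2=0$ in $R$,
Lemma \ref{ann}(ii) shows that $\fd R/aR=2$.
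\end{Example}

\section{Local rings with nil maximal ideal and finite weak dimension}

We first express the condition $\wgd R\leq2$ by equations.

\begin{Definition}
A \emph{triple} over $R$ consists of a row $a$ of length $r$, an $r\times s$
matrix $B$ and a column $c$ of length $s$, with entries in $R$, such that $aB=0$
and $Bc=0$. It \emph{splits} over an $R$-algebra $S$ if there are matrices $Y,Z$
over $S$ with
\[
B=YZ,\qquad aY=0,\qquad Zc=0.
\]
\end{Definition}

\begin{lemma}\label{triple}
$\wgd R\leq2$ if and only if every triple over $R$ splits over $R$.
\end{lemma}
\begin{proof}
We have $\wgd R\leq2$ if and only if $\Ker(a:R^r\to R)$ is flat for every row
$a$. The equation $aB=0$ says that the columns of $B$ lie in this kernel, and
$Bc=0$ is a relation among them. A splitting is precisely what Theorem
\ref{crit}(ii) requires for this relation.
\end{proof}

We shall adjoin splittings generically, in the spirit of Hochster's
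modifications \cite{H}. The point is to show that no element of $R$ is killed in
the process. Let $Y$ and $Z$ be matrices of indeterminates of sizes $r\times r$
and $r\times s$, and put $X=YZ$. Specializing $Y$ to the identity shows that the
entries of $X$ are algebraically independent.

\begin{lemma}\label{reynolds}
There is a $\Q[X]$-linear map $\rho:\Q[Y,Z]\to\Q[X]$ with $\rho(1)=1$ and the
following properties.
\begin{itemize}
\item[(i)] For each $f\in\Q[Y,Z]$ and each $j$, there are $h_l\in\Q[X]$ such
that $\rho(Y_{ij}f)=\sum_lX_{il}h_l$ for all $i$.
\item[(ii)] For each $f\in\Q[Y,Z]$ and each $j$, there are $g_i\in\Q[X]$ such
that $\rho(Z_{jl}f)=\sum_ig_iX_{il}$ for all $l$.
\item[(iii)] $\rho$ maps the ideal $(Y,Z)^{2m}$ into $(X)^m$ for all $m\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\gamma\in\mathrm{GL}_r$ act by $(Y,Z)\mapsto(Y\gamma^{-1},\gamma Z)$. We
use two classical facts. By the first fundamental theorem of invariant theory
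\cite{DP}, the ring of invariants is generated by the entries of $YZ$; this
holds for any number of rows of $Y$ and of columns of $Z$. In characteristic
zero, every rational representation of $\mathrm{GL}_r$ has a unique equivariant
projection onto its invariants, the Reynolds operator, and these projections
commute with all equivariant linear maps \cite[Chapter 1, \S1]{MFK}.

Let $\rho$ be the Reynolds operator of $\Q[Y,Z]$. It is linear over $\Q[X]$ and
preserves the degree in $Y,Z$, which gives (iii).

For (i), adjoin to $Y$ a further row $y$ of indeterminates, and let $\rho'$ be
the Reynolds operator of $\Q[y,Y,Z]$. The invariant $\rho'(y_jf)$ is homogeneous
of degree one in $y$. So
\[
\rho'(y_jf)=\sum_l(yZ)_l\,h_l\qquad\text{with }h_l\in\Q[X].
\]
Substituting the $i$th row of $Y$ for $y$ is an equivariant homomorphism to
$\Q[Y,Z]$, and it turns this identity into (i). Part (ii) is proved in the same
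way, by adjoining a column to $Z$.
\end{proof}

\begin{prop}\label{step}
Let $\tau=(a,B,c)$ be a triple over a $\Q$-algebra $R$. There are a finitely
generated $R$-algebra $S_\tau$ over which $\tau$ splits and an $R$-linear map
$\pi_\tau:S_\tau\to R$ with $\pi_\tau(1)=1$. If $R$ is local with nil maximal
ideal, then $S_\tau$ can be taken to be generated over $R$ by nilpotent
elements.
\end{prop}
\begin{proof}
Let $\mathfrak a\subseteq R[Y,Z]$ be the ideal generated by the entries of $aY$,
$Zc$ and $YZ-B$, and put $S_\tau=R[Y,Z]/\mathfrak a$. Let $\pi$ be the
$R$-linear map
\[
R[Y,Z]\xrightarrow{\ R\otimes\rho\ }R[X]\xrightarrow{\ X\mapsto B\ }R.
\]
Then $\pi(1)=1$. For $f\in\Q[Y,Z]$, Lemma \ref{reynolds}(i) and (ii) give
\[
\pi\big((aY)_jf\big)=\sum_l(aB)_l\,h_l(B)=0,\qquad
\pi\big((Zc)_jf\big)=\sum_ig_i(B)\,(Bc)_i=0.
\]
Also $\pi((X_{il}-B_{il})f)=0$, because $\rho$ is $\Q[X]$-linear. These elements
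span $\mathfrak a$ over $R$. So $\pi$ induces the required map $\pi_\tau$.

Now let $R$ be local with nil maximal ideal $\m$.

{\bf Case 1}: All entries of $B$ lie in $\m$. They generate an ideal whose $m$th
power is zero for some $m$. By Lemma \ref{reynolds}(iii), $\pi$ kills
$(Y,Z)^{2m}$. We replace $S_\tau$ by its quotient by this ideal.

{\bf Case 2}: Some entry of $B$ is a unit. For invertible matrices $P,P'$, the
triple $(aP^{-1},PBP',P'^{-1}c)$ splits over the same algebras as $\tau$. So we
may assume that $B=\diag(1_e,B')$, where $B'$ has entries in $\m$. The first $e$
entries of $a$ and of $c$ are then zero. If $B'$ is empty, $\tau$ already splits
over $R$. Otherwise the remaining entries form a triple $(a',B',c')$, to which
Case 1 applies. A splitting $B'=Y'Z'$ of it gives the splitting
$B=\diag(1_e,Y')\diag(1_e,Z')$ of $\tau$.
\end{proof}

\begin{theorem}[Main Theorem B(i)]\label{summand}
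For every $\Q$-algebra $R$, there is an $R$-algebra $S$ with $\wgd S\leq2$ such
that $R\to S$ is a split monomorphism of $R$-modules. We can choose $S$ to be
countable if $R$ is countable, and at the same time local with nil maximal ideal
if $R$ is so.
\end{theorem}
\begin{proof}
Let $R^+$ be the tensor product over $R$ of the algebras $S_\tau$, where $\tau$
runs through all triples over $R$. It is the direct limit of the finite tensor
products. Since $\pi_\tau(1)=1$, the tensor products of the maps $\pi_\tau$ are
compatible, and they define an $R$-linear retraction $R^+\to R$. Every triple
over $R$ splits over $R^+$.

Put $R_0=R$, $R_{i+1}=R_i^+$ and $S=\bigcup_iR_i$. The composite retractions
$R_i\to R$ are compatible and define a retraction $S\to R$. Every triple over
$S$ is a triple over some $R_i$, so it splits over $R_{i+1}$. Hence
$\wgd S\leq2$ by Lemma \ref{triple}.

The construction preserves countability. A non-zero algebra generated by
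nilpotent elements over a local ring with nil maximal ideal is again such a
ring. So the last assertion follows from Proposition \ref{step}.
\end{proof}

To obtain the higher values we need one more observation.

\begin{lemma}\label{maxflat}
Let $(S,\m)$ be a local ring with $\m$ nil and $\wgd S\leq2$. Then $\m$ is flat
and idempotent.
\end{lemma}
\begin{proof}
A finite subset of $\m$ generates a nilpotent ideal, so it is killed by some
$x\neq0$. It thus lies in the ideal $(0:x)\subseteq\m$, which is flat and
idempotent by Lemma \ref{ann}(i). Hence $\m=\m^2$, and $\m$ is flat by Theorem
\ref{crit}(ii).
\end{proof}

The ring in the next proof is of the type $D+M$; compare \cite{D}.

\begin{theorem}[Main Theorem B(ii)]\label{values}
For every $n\geq2$ there is a countable local $\Q$-algebra $R$ with nil maximal
ideal and $\wgd R=n$.
\end{theorem}
\begin{proof}
Put $d=n-2$, and let $K=\Q(s_1,\dots,s_d)$ and $L=\Q(t_1,\dots,t_d)$ be fields
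of rational functions. By Theorem \ref{summand}, $K[\varepsilon]/(\varepsilon^4)$
is a subring of a countable local ring $(S,\m)$ with $\m$ nil and
$\wgd S\leq2$. Define
\[
C=S\otimes_\Q L,\qquad J=\m\otimes_\Q L,\qquad R=L+J\subseteq C.
\]
The ideal $J$ is nil and $R/J=L$. So $R$ is a countable local ring with nil
maximal ideal $J$. By Lemma \ref{maxflat}, $J$ is a flat idempotent ideal of
$C$. Adjoining an indeterminate raises the weak global dimension by at most one,
and $C$ is a localization of $S[t]=S[t_1,\dots,t_d]$. Hence $\wgd C\leq n$.

We claim that $J$ is flat over $R$. Given a relation over $R$ among elements
$x_l\in J$, choose $z_{jl}\in C$ and $y_j\in J$ as in Theorem \ref{crit}(ii).
Write $y_j=\sum_iv_{ji}w_{ji}$ with $v_{ji},w_{ji}\in J$. Then the elements
$z_{jl}v_{ji}\in R$ and $w_{ji}\in J$ satisfy the same criterion over $R$. This
proves the claim.

Since $J=J^2$ kills $C/R$, we have $J\otimes_R(C/R)=0$, and so
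$J\otimes_RC\cong J$. Thus $J\otimes_RX\cong J\otimes_CX$ for every $C$-module
$X$. Also $J\otimes_CJ\cong J^2=J$. Let $X,X'$ be $R$-modules with free
resolutions $F,F'$. Then $J\otimes_RF$ is a flat resolution of $J\otimes_RX$
over $C$, and
$(J\otimes_RF)\otimes_C(J\otimes_RX')\cong J\otimes_R(F\otimes_RX')$. Therefore
\begin{equation}\label{compare}
J\otimes_R\Tor_i^R(X,X')\cong\Tor_i^C(J\otimes_RX,\,J\otimes_RX')
\qquad(i\geq0).
\end{equation}

\emph{Upper bound.} The complex $E=F\otimes_RF'$ computes $\Tor^R(X,X')$, and
there is an exact sequence
\[
0\to J\otimes_RE\to E\to(L\otimes_RF)\otimes_L(L\otimes_RF')\to0.
\]
By \eqref{compare}, the complex on the left has no homology in degrees above
$n$. Since $\fd_RL\leq1$, the K\"unneth formula shows that the complex on the
right has no homology in degrees above $2$. Hence $\wgd R\leq n$.

\emph{Lower bound.} Regard $X=S/\varepsilon^2S$ as a $C$-module through the
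$S$-algebra map $C\to S$ given by $t_i\mapsto s_i$. By \eqref{compare} and the
flatness of $J$ over $C$,
\[
J\otimes_R\Tor_n^R(X,X)\cong\Tor_n^C(J\otimes_CX,J\otimes_CX)
\cong J\otimes_C\Tor_n^C(X,X).
\]
As $C$ is a localization of $S[t]$, we have
$\Tor_n^C(X,X)\cong\Tor_n^{S[t]}(X,X)$. To get a free resolution of $X$ over
$S[t]$, tensor a free resolution over $S$ with the Koszul complex on
$t_1-s_1,\dots,t_d-s_d$. The Koszul differential vanishes after tensoring with
$X$. So $\Tor_{d+2}^{S[t]}(X,X)$ has $\Tor_2^S(X,X)$ as a direct summand over
$S$. By Lemma \ref{ann}(ii), this summand is $\varepsilon^2S$, which is not
killed by $\varepsilon\in J$. Hence $J\Tor_n^C(X,X)\neq0$, so
$J\otimes_C\Tor_n^C(X,X)\neq0$. It follows that $\Tor_n^R(X,X)\neq0$.
\end{proof}

The global dimension of a countable ring exceeds its weak global dimension by at
most one \cite{J}. So the case $n=2$ has the following consequence.

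\begin{cor}
There is a local ring of Krull dimension zero and global dimension at most $3$
which is not a field.
\end{cor}

\section{A question in positive characteristic}

The hypothesis on the characteristic in Theorem \ref{summand} cannot be dropped.
The obstruction is the one which prevents the ring generated by the minors of a
generic $3\times2$ matrix from being a direct summand of the polynomial ring in
characteristic $p$; see \cite{HJPS} for this circle of ideas. For
$x=(x_1,x_2,x_3)$ in a ring $S$, let $H^3(x;S)$ be the top \v{C}ech cohomology,
that is, the cokernel of $\bigoplus_{i<j}S_{x_ix_j}\to S_{x_1x_2x_3}$. It
commutes with arbitrary base change.

\begin{prop}
Let $S$ be an $\F_p$-algebra with $\wgd S\leq2$. Then $H^3(x;S)=0$ for all $x$.
Consequently $\F_p[x_1,x_2,x_3]$ is not a direct summand, as a module over
itself, of any algebra of weak global dimension at most $2$.
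\end{prop}
\begin{proof}
Let $U\subseteq\Spec S$ be the complement of $V(x_1,x_2,x_3)$, and put
$S'=\Gamma(U,\mathcal O_U)$. Since $U$ is quasi-compact and separated,
$S'_{x_i}=S_{x_i}$ for each $i$. So $H^3(x;S)=H^3(x;S')$.

The kernel of $x:S^3\to S$ is flat, hence a direct limit of free modules of
finite rank. Its restriction $\mathcal K$ to $U$ is locally free of rank two. In
particular $\mathcal K$ is finitely presented, so its identity map factors
through some $\mathcal O_U^m$. Thus $P=\Gamma(U,\mathcal K)\subseteq S'^3$ is a
finitely generated projective $S'$-module which induces $\mathcal K$, and
$\bigwedge^2P=\Gamma(U,\bigwedge^2\mathcal K)$.

The row $x$ is unimodular on $U$. Hence the map
$\bigwedge^2\mathcal K\to\bigwedge^2\mathcal O_U^3\cong\mathcal O_U^3$ is an
isomorphism onto the free submodule with basis $x$. So $\bigwedge^2P$ is free of
rank one, with a generator which maps to $x$. It follows that $P_{\mathfrak q}$
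is free of rank two for every prime $\mathfrak q$ of $S'$, and that
$x_1,x_2,x_3$ are the signed maximal minors of a $3\times2$ matrix over
$S'_{\mathfrak q}$.

Let $W$ be a generic $3\times2$ matrix, with signed maximal minors $\Delta$.
They generate an ideal of height two in $\F_p[W]$ with Cohen--Macaulay quotient.
For such an ideal in a regular ring of characteristic $p$, local cohomology
vanishes in degrees above the height \cite[Proposition III.4.1]{PS}. So
$H^3(\Delta;\F_p[W])=0$. By base change $H^3(x;S'_{\mathfrak q})=0$ for all
$\mathfrak q$, and hence $H^3(x;S)=0$.

The last assertion follows because $H^3(x;\F_p[x_1,x_2,x_3])\neq0$.
\end{proof}

Main Theorem A holds in every characteristic, but our examples with nil maximal
ideal all contain $\Q$. We have not been able to answer the following.

\begin{Question}
Is every $\F_p$-algebra of finite weak global dimension reduced?
\end{Question}

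\end{document}
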